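\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\mm{{\mathfrak m}}
\def\Aut{\operatorname{Aut}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\title{Stanley spaces and the size of stable sample compression schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sample compression conjecture predicts that a concept class of VC
dimension $d$ has a compression scheme of size $O(d)$. The schemes
with the best known generalization bounds are the {\it stable} ones,
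whose output does not change when discarded examples are deleted. We
show that the conjecture is false for stable schemes, and by an
exponential margin: for every $d\ge2$ there is a finite class of VC
dimension at most $d$ all of whose stable schemes have size greater
than $\sqrt{2^{d-1}/d}-1$. The class consists of decision stumps. The
proof attaches Stanley spaces to a stable scheme and compares their
Hilbert functions with that of the maximal ideal of a polynomial ring.
For {\it order schemes}, a special type of stable schemes, we show that
there is no bound at all: their minimal size is unbounded on finite
classes of VC dimension at most $4$.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Sample compression schemes} were introduced by Littlestone and
Warmuth \cite{LW}. Given finitely many examples labelled by a member of
a class $\cC\subset\{0,1\}^X$, such a scheme retains a few of them, and
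reconstructs from these a hypothesis that is correct on all. The sample
compression conjecture \cite{FW,W} asserts that size $O(d)$ is enough
if $\cC$ has VC dimension $d$. Moran and Yehudayoff \cite{MY} obtained
size $2^{O(d)}$, and a recent preprint of Cai et al.\ \cite{Cai} gives
a nearly quadratic bound. (The basic notions of learning theory can be
found in \cite{SB}.)

A scheme is called \emph{stable} if the deletion of examples that it
did not retain has no effect on its hypothesis. The support vector
machine and the closure algorithm are stable. Bousquet et al.\
\cite{BHMZ} proved that a stable scheme of size $k$ learns from
$O((k+\log(1/\delta))/\varepsilon)$ examples, without the factor
$\log(1/\varepsilon)$ in the bound for general schemes. Further
applications appear in \cite{HK}, and several reductions in \cite{AHR}
take a stable scheme as their input. This leads to the question whether
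the conjecture holds with stable schemes. As far as we know, no
superlinear lower bound was available. The exponential bound of Chase
et al.\ \cite{CCHMY} concerns only schemes obtained by embedding $\cC$
into an extremal class, and the impossibility results of \cite{AHHM,P}
concern partial functions and functions with many labels.

In this paper we answer the question in the negative. Note
that stability is a weak form of a partition into intervals,
and thus of a Stanley decomposition. Bruns, Krattenthaler and Uliczka
\cite{BKU} obstruct such decompositions by retaining only the Hilbert
functions of the summands. Section~\ref{Stable} proves a bound
for stable schemes that resembles theirs for the maximal ideal. The outcome is that samples
with a large overlap must often receive the same hypothesis.

In Section~\ref{Stumps} we apply this to the class of decision stumps
on $\QQ^n$, whose VC dimension is only $O(\log n)$. We make the scheme
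invariant under monotone changes of the coordinates, and then exhibit
samples with a large overlap whose hypotheses are mostly different. It
follows that a stable scheme of size $k$ can exist only if
$n\le(k+1)(2k+1)$ (Theorem~\ref{main}). Hence VC dimension $d$ may
require size $2^{d/2-O(\log d)}$ (Corollary~\ref{expo}), even if
arbitrary hypotheses and side information are allowed.

Darnst\"adt et al.\ \cite{DKSZ} proposed \emph{order schemes} as an
approach to the conjecture. These return the first consistent
hypothesis from a fixed list, and they are automatically stable.
Section~\ref{Order} shows, by an independent construction, that their
size is not bounded by any function of the VC dimension
(Theorem~\ref{order}). We do not know whether this stronger conclusion
extends to all stable schemes (see Remark~\ref{open}).

\section{Stable schemes and Stanley spaces}\label{Stable}

A \emph{hypothesis} on a set $X$ is a function $X\to\{0,1\}$, which we
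identify with a subset of $X$ when convenient. A \emph{class} $\cC$ is
a nonempty set of hypotheses. It \emph{shatters} $Z\subset X$ if it
induces all functions $Z\to\{0,1\}$, and its \emph{VC dimension} is the
supremum of the sizes of the finite shattered sets. A \emph{sample} is
a function from a finite subset of $X$ to $\{0,1\}$, viewed as a set of
labelled points. The samples that extend to a member of $\cC$ form a
simplicial complex $\Delta(\cC)$.

\begin{definition}\label{stabdef}
A \emph{stable scheme of size $k$} for $\cC$ assigns to every
$S\in\Delta(\cC)$ a subsample $\kappa(S)\subset S$ with
$|\kappa(S)|\le k$ and a hypothesis $\rho(S)$ extending $S$, in such a
way that
\begin{equation}\label{stab}
\rho(S')=\rho(S)\quad\text{whenever}\quad
\kappa(S)\subset S'\subset S.
\end{equation}
\end{definition}

In particular, $\rho(S)=\rho(\kappa(S))$ can be recovered from
$\kappa(S)$. We do not require $\rho(S)\in\cC$.

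\begin{remark}
Often one demands the stronger condition $\kappa(S')=\kappa(S)$. One
may also treat samples as sequences, or allow side information. Each of
these variants yields a scheme in our sense: list $S$ according to a
fixed linear order of $X$, and let $\rho(S)$ be the hypothesis that is
finally reconstructed. Our lower bounds therefore apply to all of them.
\end{remark}

Let $X$ be finite. A partition of $\Delta(\cC)$ into intervals $[A,c]$
with $c\in\cC$ and $|A|\le k$ describes a Stanley decomposition of the
face ring with generators of degree at most $k$. It gives a stable
scheme, with $\kappa=A$ and $\rho=c$ on $[A,c]$. A general stable
scheme does not decompose the face ring, but it still produces Stanley
spaces that can be counted.

\begin{proposition}\label{hilbert}
Let $(\kappa,\rho)$ be a stable scheme of size $k$ for $\cC$, and let
$S_1,\dots,S_n\in\Delta(\cC)$. Suppose that every element of
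$S_1\cup\dots\cup S_n$ is missing from at most $b$ of the $S_p$. Let
$e$ be the number of pairs $p<q$ with $\rho(S_p)=\rho(S_q)$. Then
$$
n-kb\le\frac{n+1}2+\frac en.
$$
\end{proposition}

\begin{proof}
Let $K$ be a field and $\mm=(Y_1,\dots,Y_n)\subset K[Y_1,\dots,Y_n]$.
The set $F_p=\{q:\kappa(S_p)\subset S_q\}$ contains $p$ and has at
least $n-kb$ elements. Consider the Stanley spaces
$$
V_p=Y_p\,K[Y_q:q\in F_p]\subset\mm,\qquad p=1,\dots,n.
$$
If a monomial with support $F$ lies in $V_p$, then
$\kappa(S_p)\subset\bigcap_{q\in F}S_q\subset S_p$, and so this
intersection has the hypothesis $\rho(S_p)$. Hence $V_p$ and $V_q$ can
share a monomial only if $\rho(S_p)=\rho(S_q)$.

Now compare Hilbert functions in degree $2$. The monomial $Y_pY_q$ can
only lie in $V_p$ and $V_q$. Therefore
$$
n(n-kb)\le\sum_{p=1}^n\dim_K(V_p)_2\le\dim_K\mm_2+e=\binom{n+1}2+e.
\qedhere
$$
\end{proof}

\begin{remark}
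For $e=0$ the sum of the $V_p$ is direct, and the computation is the
one that bounds the Hilbert depth of $\mm$ by $\lfloor(n+1)/2\rfloor$
in \cite[Section~3]{BKU}. In learning theory, disjointness conditions
of this kind are called non-clashing \cite{KW}, and a similar count of
pairs occurs in \cite{KSZ}.
\end{remark}

We need a topology on the set of schemes. Let $\Omega$ be the set of
all pairs $(\kappa,\rho)$ with $\kappa(S)\subset S$, $|\kappa(S)|\le k$
and $\rho(S)\in\{0,1\}^X$ for $S\in\Delta(\cC)$. It is a product of
finite sets, with coordinates $\kappa(S)$ and $\rho(S)(x)$, and thus a
compact Hausdorff space. The following is the usual compactness
argument for compression schemes (cf.\ \cite{BL}).

\begin{proposition}\label{compact}
The stable schemes of size $k$ form a closed subset of $\Omega$. It is
nonempty if the restriction of $\cC$ to every finite subset of $X$ has
a stable scheme of size $k$.
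\end{proposition}

\begin{proof}
For finite $Z\subset X$, let $\Omega_Z$ consist of the pairs that
satisfy Definition~\ref{stabdef} for samples with domain in $Z$, the
hypotheses being evaluated on $Z$ only. This is a condition on finitely
many coordinates, so $\Omega_Z$ is closed. The stable schemes form the
intersection of all $\Omega_Z$. Under the assumption every $\Omega_Z$
is nonempty, and $\Omega_{Z\cup Z'}\subset\Omega_Z\cap\Omega_{Z'}$.
\end{proof}

\section{Decision stumps}\label{Stumps}

The class $\cD_n$ of \emph{decision stumps} on $X=\QQ^n$ consists of
the sets
$$
\{x\in\QQ^n:x_p>t\},\qquad 1\le p\le n,\quad t\in\QQ.
$$
It is easily compressed: one retains a positive example with smallest
$p$-th coordinate, and transmits $p$ by $\lceil\log_2n\rceil$ bits.
However, the deletion of an example may make another coordinate
admissible, and thereby change the choice of $p$. Our main result shows
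that this defect is expensive to repair.

\begin{theorem}\label{main}
If $\cD_n$ has a stable scheme of size $k\ge1$, then
$$
n\le(k+1)(2k+1).
$$
\end{theorem}

The proof needs two lemmas. The group $\Gamma=\Aut(\QQ,<)^n$ acts
coordinatewise on $X$, hence on samples and hypotheses, and it
preserves $\cD_n$. We use the following theorem of Pestov \cite{Pe}:
\emph{every continuous action of $\Aut(\QQ,<)$ on a nonempty compact
Hausdorff space has a fixed point}. Here the group carries the topology
of pointwise convergence on the discrete set $\QQ$. Pestov's theorem is
a form of Ramsey's theorem, which was used by Alon et al.\ \cite{ALMM}
in a similar way to make a learner depend on order types only.

\begin{lemma}\label{equi}
If $\cD_n$ has a stable scheme of size $k$, then it has one with
$\rho(gS)=g\rho(S)$ for all $g\in\Gamma$ and $S\in\Delta(\cD_n)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on $\Omega$ by $(g\kappa)(S)=g\kappa(g^{-1}S)$ and
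$(g\rho)(S)=g\rho(g^{-1}S)$. The action is continuous, since each
coordinate of the image is determined by finitely many values of
$g^{-1}$ and one coordinate of $(\kappa,\rho)$. It preserves the
compact set of stable schemes. The fixed points of the first factor of
$\Gamma$ in this set form a nonempty compact set, which is preserved by
the other factors. So we can apply Pestov's theorem to one factor after
the other.
\end{proof}

From now on the scheme is chosen as in Lemma~\ref{equi}. The next lemma
says that the hypothesis ignores a coordinate in which the retained
examples can be moved both ways within the sample.

\begin{lemma}\label{shift}
Let $S\in\Delta(\cD_n)$, $A=\kappa(S)$ and $h=\rho(S)$. Let
$g=(g_1,\dots,g_n)\in\Gamma$ satisfy $gA\subset S$ and
$g^{-1}A\subset S$, and suppose that $g_r$ has no fixed point in the
interval $[-w,w]$ of $\QQ$. Then $h(x)=h(y)$ whenever $x$ and $y$
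differ only in the $r$-th coordinate and $x_r,y_r\in[-w,w]$.
\end{lemma}

\begin{proof}
By \eqref{stab}, both $g^{-1}A\cup A$ and $A\cup gA$ have the
hypothesis $h$. Since $g$ maps the first sample to the second, $gh=h$.

Let $E$ be the finite set of $r$-th coordinates of the points of $A$.
As $h=\rho(A)$, it is invariant under those elements of the $r$-th
factor of $\Gamma$ that fix $E$ pointwise. They act transitively on
each of the open intervals into which $E$ divides $\QQ$. So, on every
line parallel to the $r$-th axis, $h$ is constant on each of these
intervals.

Let $J$ be the set of all $v\in\QQ$ such that, on at least one of these
lines, $h$ is not locally constant at $v$. Then $J\subset E$, and
$gh=h$ implies $g_r(J)=J$. An increasing bijection of a finite ordered
set is the identity, whence $J\cap[-w,w]=\emptyset$. Thus, on every
line, $h$ is a step function without a jump in $[-w,w]$.
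\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $n>2k+2$, since otherwise there is nothing to prove. In
the first step we define samples $S_1,\dots,S_n$ with a large overlap.
In the second we show that, on a large cube, $\rho(S_p)$ depends on at
most $k+1$ coordinates. In the third we conclude that few of the
hypotheses coincide.

\smallskip
{\sc Step 1}. There are only finitely many systems of homogeneous
linear equations in unknowns $\delta_1,\dots,\delta_n$ with
coefficients in $\{0,1\}$. Hence there is an integer $D\ge1$ with the
following property: if such a system has a rational solution with
$\delta_r\ne0$, then it has an integral solution with $\delta_r\neq0$
and $|\delta_i|\le D$ for all $i$. Set $L=3Dn(kn+1)+1$ and
$$
U=\Bigl\{x\in\ZZ^n\cap[-L,L]^n:\ \sum_{i=1}^n(L-x_i)<(k+2)L\Bigr\}.
$$
A point of $U$ has at most $k+1$ coordinates $\le0$, and a point of
$-U$ has at most $k+1$ coordinates $\ge0$. In particular, $U$ and $-U$
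are disjoint. Define
$$
S_p=\{(x,1):x\in U,\ x_p>0\}\cup\{(x,0):x\in-U,\ x_p<0\}.
$$
The stump $x_p>0$ extends $S_p$, and every element of
$S_1\cup\dots\cup S_n$ is missing from at most $k+1$ of these samples.

\smallskip
{\sc Step 2}. Fix $p$, and let $A=\kappa(S_p)$, $h=\rho(S_p)$. The
points of $A$ have at most $kn$ coordinates altogether. Therefore we
can choose $w$ among the numbers $L-3Dj$, $j=1,\dots,kn+1$, such that
none of these coordinates has its absolute value in the open interval
$(w,w+3D)$. Note that $w>0$ and $n(L-w)<L$.

Consider the system of at most $k+1$ equations
\begin{equation}\label{system}
\delta_p=0,\qquad\sum_{i:\ |a_i|\le w}\delta_i=0\quad
\text{for every point $a$ of $A$}.
\end{equation}
Let $N_p$ be the set of indices $r$ such that $\delta_r=0$ in every
solution. The unit vectors with indices in $N_p$ lie in the row space
of the system. Hence $|N_p|\le k+1$, and clearly $p\in N_p$.

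Let $r\notin N_p$, and choose an integral solution with
$\delta_r\ne0$ and all $|\delta_i|\le D$. Define $g_i\in\Aut(\QQ,<)$ by
$$
g_i(v)=v+\delta_i\quad\text{for }|v|\le w+D,\qquad
g_i(v)=v\quad\text{for }|v|\ge w+3D,
$$
and by linear interpolation in between. For a point $a$ of $A$, the map
$g^{\pm1}$ adds $\pm\delta_i$ to $a_i$ if $|a_i|\le w$, and it leaves
the other coordinates unchanged. The image is a lattice point in
$[-L,L]^n$. By \eqref{system}, it has the same coordinate sum and the
same $p$-th coordinate as $a$. Thus $g^{\pm1}A\subset S_p$, and
Lemma~\ref{shift} applies to the coordinate $r$. It follows that the
restriction of $h$ to the cube $[-w,w]^n$ depends only on the
coordinates in $N_p$.

\smallskip
{\sc Step 3}. Define $x$ by $x_i=0$ for $i\in N_p$ and $x_i=w$
otherwise. Then $h(x)=h(-x)$ by Step~2. Moreover $x\in U$, because
$$
\sum_{i=1}^n(L-x_i)\le(k+1)L+n(L-w)<(k+2)L.
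$$
For $q\notin N_p$, the sample $S_q$ contains both $(x,1)$ and $(-x,0)$,
and so $\rho(S_q)\ne h$.

We have shown that for every $p$ there are at most $k$ indices
$q\neq p$ with $\rho(S_q)=\rho(S_p)$. Proposition~\ref{hilbert}, with
$b=k+1$ and $e\le nk/2$, now gives
$$
n-k(k+1)\le\frac{n+1}2+\frac k2,
$$
which is the asserted inequality.
\end{proof}

\begin{corollary}\label{expo}
For every $d\ge2$ there is a class of VC dimension at most $d$ on a
finite set all of whose stable schemes have size
$$
k>\sqrt{2^{d-1}/d}-1.
$$
\end{corollary}

\begin{proof}
Take $n=\lfloor2^d/d\rfloor$. On $d+1$ points, each coordinate yields
at most $d$ nonconstant functions. So $\cD_n$ induces at most
$nd+2<2^{d+1}$ functions, and its VC dimension is at most $d$. A scheme
of size $0$ has constant $\rho$, which is impossible for $\cD_n$. For a
stable scheme of size $k\ge1$, Theorem~\ref{main} gives
$2^d/d<n+1\le2(k+1)^2$. Thus the bound holds for $\cD_n$, and by
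Proposition~\ref{compact} it holds for a finite restriction.
\end{proof}

\begin{remark}
The class $\cD_n$ does have a stable scheme of size $n$. For each $p$,
retain a positive example with smallest $p$-th coordinate $t_p$, and
return the orthant $\{x:x_p\ge t_p\text{ for all }p\}$ (or the empty
set if there is no positive example). So the optimal size for $\cD_n$
lies between $\sqrt{n/2}-1$ and $n$.
\end{remark}

\section{Order schemes}\label{Order}

In this section all domains are finite. Let $h_1,\dots,h_N$ be a list
of arbitrary hypotheses such that every $S\in\Delta(\cC)$ extends to
one of them, and let $\rho(S)$ be the first such hypothesis. The list
is an \emph{order scheme of size $k$} if every $S\in\Delta(\cC)$ has a
subsample $\kappa(S)$ with at most $k$ elements and
$\rho(\kappa(S))=\rho(S)$; cf.\ \cite{DKSZ}. The position of $\rho(S)$
in the list is a nondecreasing function of $S$, and so \eqref{stab}
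holds.

\begin{theorem}\label{order}
For every $k$ there is a class of VC dimension at most $4$ on a finite
set that has no order scheme of size $k$.
\end{theorem}

We first isolate the obstruction and reduce the theorem to a statement
suitable for induction. The construction follows in the second part.

\subsection{Splitting families}
A nonempty family $\cA$ of samples with at most $k$ elements is
\emph{$k$-splitting} if it is closed under passing to subsamples, and
if for every $A\in\cA$ with $|A|<k$ there is a point $x$ such that
$A\cup\{(x,0)\}$ and $A\cup\{(x,1)\}$ both belong to $\cA$. We then say
that $x$ \emph{splits} $A$.

\begin{lemma}\label{split}
If $\Delta(\cC)$ contains a $(k+1)$-splitting family $\cA$, then $\cC$
has no order scheme of size $k$.
\end{lemma}

\begin{proof}
Given such a scheme, choose $A\in\cA$ with $\rho(A)$ as late in the
list as possible. Replacing $A$ by $\kappa(A)$, we may assume
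$|A|\le k$. Let $x$ split $A$. One of the two extensions of $A$ to $x$
disagrees with $\rho(A)$, and so it has a later hypothesis. This is a
contradiction.
\end{proof}

Set $I_m=\{0,\dots,2^m-1\}$. A \emph{dyadic interval} in $I_m$ is a
fibre of one of the maps $\eta\mapsto\lfloor\eta/2^a\rfloor$. Two
dyadic intervals are nested or disjoint. We call a subset of $I_m$
\emph{tame} if it has the form $F\setminus H$, where $F$ is a final
segment and $H$ is a dyadic interval; both are allowed to be empty. The
preimage of a tame set under $I_{m+a}\to I_m$,
$\eta\mapsto\lfloor\eta/2^a\rfloor$, is tame.

\begin{proposition}\label{tower}
For all $k\ge1$ and $m\ge0$ there exist finite sets $X$ and $\Sigma$, a
$k$-splitting family $\cA$ on $X$, and sets $c(s,\theta)\subset X$,
$s\in\Sigma$, $\theta\in I_m$, with the following properties.
\begin{enumerate}
\item For every $A\in\cA$ there is an $s\in\Sigma$ that \emph{fits}
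$A$, in the sense that $c(s,\theta)$ extends $A$ for all $\theta$.
\item $c(s,\theta)\subset c(s,\theta')$ for $\theta\le\theta'$.
\item Let $Z\ne\emptyset$ be contained in one of the sets
$c(s,\theta)$. Then there are a subset $Z_0\subset Z$ with
$1\le|Z_0|\le2$, an integer $a\ge0$, and tame sets
$T_x\subset I_{m+a}$, $x\in Z$, as follows. For every $(s,\theta)$ with
$Z_0\subset c(s,\theta)$ there is an $\eta\in I_{m+a}$ with
$$
\lfloor\eta/2^a\rfloor=\theta\quad\text{and}\quad
c(s,\theta)\cap Z=\{x\in Z:\eta\in T_x\}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{order}]
Apply the proposition to $k+1$ and $m=0$, and let $\cC$ consist of the
sets $c(s,0)$. By (1) and Lemma~\ref{split}, it has no order scheme of
size $k$.

Suppose that $\cC$ shatters a set $Z$ with five elements. Then (3)
applies to $Z$, and the members of $\cC$ containing $Z_0$ shatter
$Z\setminus Z_0$. So there are three tame sets $T_i=F_i\setminus H_i$
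for which all eight membership patterns occur. We may assume
$F_1\supset F_2\supset F_3$. An element of $T_3$ belongs to $T_i$,
$i=1,2$, if and only if it is not in $H_i$. Since $H_1$ and $H_2$ are
nested or disjoint, at most three patterns occur within $T_3$, a
contradiction.
\end{proof}

\subsection{The construction}
We place copies of $X$ at the vertices of a directed graph of large
girth. A sample that has exhausted its copy can then be split in the
next one. Each hypothesis records the copies up to a certain distance
behind a vertex. To control the VC dimension, we stagger the places at
which the different $\theta$ stop recording, in the spirit of the
shifted grids of Hochbaum and Maass \cite{HM}.

\begin{proof}[Proof of Proposition~\ref{tower}]
For $k=1$, take $X=\{x\}$, all three samples on $X$, $\Sigma=\{0,1\}$,
$c(0,\theta)=\emptyset$ and $c(1,\theta)=X$. Then (3) holds with
$Z_0=X$, $a=0$ and $T_x=I_m$.

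Now let $X,\Sigma,\cA,c$ be data for $(k,m+1)$. We construct data
$X',\Sigma',\cA',c'$ for $(k+1,m)$.

\smallskip
{\sc Step 1}. Set $P_\theta=4^{\theta+1}$ for $\theta\in I_m$, and let
$P$ be the largest of these numbers. The free group on $\Sigma$ is
residually finite. So it has a finite quotient $G$ in which no nonempty
reduced word of length at most $8P$ is trivial. After replacing $G$ by
the image of the free group in $G\times\ZZ/P\ZZ$, we also have a
homomorphism $\pi:G\to\ZZ/P\ZZ$ with $\pi(s)=1$ for all $s\in\Sigma$.

A \emph{path} from $u\in G$ to $v\in G$ is a possibly empty word
$\alpha$ in the letters of $\Sigma$, without inverses, such that
$u\alpha=v$. We need two facts.
\begin{itemize}
\item[(i)] There is at most one path of length $\le4P$ from $u$ to $v$.
\item[(ii)] For $i=1,2$, let $\alpha_i$ be a path from $u_i$ to $v$ and
$\gamma_i$ a path from $u_i$ to $w$, all of length $\le2P$. If
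$\alpha_1,\alpha_2$ are nonempty with different last letters, then
$\gamma_i=\alpha_i\gamma$ for a path $\gamma$ from $v$ to $w$.
\end{itemize}
The first is immediate. For the second, the equation
$\alpha_1\alpha_2^{-1}=\gamma_1\gamma_2^{-1}$ holds in $G$, and hence
in the free group. Its left side is reduced, and its right side is
reduced by cancelling the longest common terminal segment $\gamma$ of
$\gamma_1$ and $\gamma_2$.

\smallskip
{\sc Step 2}. For $u\in G$, let $r_\theta(u)\in\{0,\dots,P_\theta-1\}$
be the residue of $\pi(u)-P_\theta/2$ modulo $P_\theta$. For
$\iota=2\theta+\epsilon\in I_{m+1}$ with $\epsilon\in\{0,1\}$, set
$$
\beta(u,\iota)=r_\theta(u)+\epsilon P_\theta.
$$
Let $X'=G\times X$ and $\Sigma'=G\times\Sigma$. Given
$(w,s)\in\Sigma'$ and $\theta\in I_m$, put
$\ell=r_\theta(w)+P_\theta$. Call $u\in G$ \emph{active} if there is a
path from $u$ to $w$ of length $j\le\ell$. This path is unique by (i).
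Let $s_u$ be its first letter, with $s_w=s$. The number $\ell-j$ lies
in $[0,2P_\theta)$ and is congruent to $r_\theta(u)$ modulo
$P_\theta$. Hence
\begin{equation}\label{index}
\ell-j=\beta(u,\iota_u)
\end{equation}
for a unique $\iota_u\in\{2\theta,2\theta+1\}$. We define
$$
c'((w,s),\theta)=\bigcup_{u\text{ active}}\{u\}\times c(s_u,\iota_u).
$$
If $\theta$ increases, then $\ell$ increases, every active $u$ stays
active with the same $s_u$, and $\iota_u$ increases. So (2) is
inherited.

For a sample $A$ on $X$, write $A^u$ for its copy on $\{u\}\times X$.
Let $\cA'$ consist of the samples
$$
A^u\cup B^{us},\qquad u\in G,\quad A,B\in\cA,\quad s\text{ fits }A,
\quad|A|+|B|\le k+1.
$$
This family is closed under passing to subsamples. If $t$ fits $B$,
then $(us,t)$ fits $A^u\cup B^{us}$, because $u$ and $us$ are active
for every $\theta$, with the letters $s$ and $t$. This proves (1).

Suppose $|A|+|B|\le k$. If $|B|<k$, then the copy over $us$ of a point
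splitting $B$ splits our sample. Otherwise $A=\emptyset$, and the
sample can be written as $B^{us}\cup\emptyset^{ust}$, where $t$ fits
$B$. It is then split by the copy over $ust$ of a point splitting
$\emptyset$. Thus $\cA'$ is $(k+1)$-splitting.

\smallskip
{\sc Step 3}. Let $v\in G$ and $\delta\ge1$. We claim that
$$
R=\{\iota\in I_{m+1}:\beta(v,\iota)\ge\delta\}
$$
is a final segment with at most one element removed. Assume
$R\neq\emptyset$, and let $\iota_0=\min R$,
$\theta_0=\lfloor\iota_0/2\rfloor$. Then $\delta<2P_{\theta_0}$.
Consider $\iota>\iota_0$ with $\iota\notin R$, and let
$\theta=\lfloor\iota/2\rfloor$. Since
$\beta(v,2\theta_0+1)>\beta(v,2\theta_0)$, we have $\theta>\theta_0$,
and so $\delta<P_\theta/2$. Consequently,
$$
\iota=2\theta\quad\text{and}\quad r_\theta(v)<\delta<P_\theta/2.
$$
Suppose that this happens for two values $\theta<\theta'$. Then both
$r_\theta(v)$ and $r_{\theta'}(v)$ lie in $[0,P_\theta/2)$. But
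$P_\theta$ divides $P_{\theta'}/2$, so their difference is congruent to
$P_\theta/2$ modulo $P_\theta$. This contradiction proves the claim.

Now fix a path from $u$ to $v$ of length $\delta$, $1\le\delta<2P$, and
a point $y\in X$. We show that there is a tame set $T\subset I_{m+1}$
such that
\begin{equation}\label{test}
(u,y)\in c'((w,s),\theta)\iff\iota_v\in T
\end{equation}
for all $((w,s),\theta)$ for which $v$ is active. Concatenating our
path with the one from $v$ to $w$ gives the only path of length
$\le4P$ from $u$ to $w$. By \eqref{index}, $u$ is therefore active if
and only if $\iota_v\in R$. In that case $s_u$ is the first letter of
the fixed path, and
$$
\iota_u=2\theta+\bigl\lfloor(\beta(v,\iota_v)-\delta)/P_\theta
\bigr\rfloor,\qquad\theta=\lfloor\iota_v/2\rfloor.
$$
This is a nondecreasing function of $\iota_v\in R$. By (2), we can take
for $T$ the intersection of $R$ with a final segment, and this set is
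tame.

\smallskip
{\sc Step 4}. It remains to prove (3). Let $Z\neq\emptyset$ be
contained in $c'((w,s),\theta)$, and let $V$ be its projection to $G$.
The elements of $V$ are active. Remove from their paths to $w$ the
longest terminal segment common to all of them. What remains are paths
$\alpha_u$, $u\in V$, of length less than $2P$ with a common endpoint
$v$. There are two cases.

First suppose that $v\in V$. Apply (3) for the old data to
$\{y:(v,y)\in Z\}$, a nonempty subset of $c(s_v,\iota_v)$. We obtain
$Z_0$, $a$ and tame sets $T_y\subset I_{m+1+a}$. For $Z$ we take the
subset $\{v\}\times Z_0$ and the integer $a+1$. To $(v,y)\in Z$ we
assign $T_y$. To $(u,y)\in Z$ with $u\ne v$ we assign the preimage in
$I_{m+1+a}$ of the set in \eqref{test} for the path $\alpha_u$.
Consider any $c'((w',s'),\theta')$ containing $\{v\}\times Z_0$. Then
$v$ is active for it, with a letter $s_v'$ and an index $\iota'_v$ such
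that $Z_0\subset c(s_v',\iota_v')$. The old property (3) supplies an
$\eta$ with $\lfloor\eta/2^a\rfloor=\iota_v'$, and hence
$\lfloor\eta/2^{a+1}\rfloor=\theta'$. It gives the correct membership
for the points of $Z$ over $v$, and by \eqref{test} for the others as
well.

Now suppose that $v\notin V$. Then all $\alpha_u$ are nonempty, and two
of them, $\alpha_{u_1}$ and $\alpha_{u_2}$, have different last
letters. Let $Z_0$ consist of a point of $Z$ over $u_1$ and one over
$u_2$. If $c'((w',s'),\theta')$ contains $Z_0$, then $u_1$ and $u_2$
are active for it. By (ii), so is $v$, with some index $\iota'_v$. Thus
(3) holds with $a=1$, the sets from \eqref{test}, and $\eta=\iota_v'$.
\end{proof}

\begin{remark}\label{open}
Lemma~\ref{split} uses the order of the list in an essential way, and
Theorem~\ref{order} gives no lower bound for general stable schemes. It
remains open whether there is a function $f$ such that every class of
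VC dimension $d$ has a stable scheme of size $f(d)$. By
Corollary~\ref{expo}, such a function would have to grow at least
exponentially.
\end{remark}

\end{document}
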